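\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,geometry,hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\co}[1]{#1^{\mathsf c}}

\begin{document}

\title{A short proof that edge-blocks have a canonical tree-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the edge-blocks of any connected graph, finite or
infinite, are efficiently distinguished by a canonical nested set of bonds.
The set is defined in one step, by using cut sizes in auxiliary graphs to break
ties between minimum cuts.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Gomory and Hu~\cite{GH} showed that in a finite graph one can choose a
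minimum cut between every two vertices so that no two of the chosen cuts cross.
This becomes harder if the choice has to respect the symmetries of the graph,
and if the graph is infinite and its ends are to be separated too. The purpose
of this note is to give a short proof for the general case, in the form stated
by Elbracht, Kurkofka and Teegen~\cite{EKT}.

Let $G$ be a connected graph. We refer to its vertices and ends as its
\emph{points}. A vertex \emph{lives in} a vertex set $A$ if it belongs to~$A$,
and an end does so if each of its rays has a tail in~$G[A]$. An edge set $F$
\emph{separates} two points if they live in different components of $G-F$. For
$k\in\N\cup\{\infty\}$, a \emph{$k$-edge-block} is a maximal set of points no
two of which are separated by fewer than $k$ edges. These sets, for all~$k$, are
the \emph{edge-blocks} of~$G$. An edge set $F$ \emph{distinguishes} two
edge-blocks if all points of the first live in one component of $G-F$ and all
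points of the second in another, and it does so \emph{efficiently} if its size
is minimum subject to this. A \emph{bond} is a cut both of whose sides are
connected. Two cuts are \emph{nested} if a side of one is contained in a side of
the other; otherwise they \emph{cross}.

\begin{mainresult}[\cite{EKT}]\label{thm:main}
To every connected graph $G$ one can assign a set $N(G)$ of pairwise nested
bonds such that any two disjoint edge-blocks of $G$ are efficiently
distinguished by a bond in~$N(G)$. Moreover:
\begin{enumerate}
\item The assignment is canonical: every isomorphism $G\to G'$ maps $N(G)$
onto~$N(G')$.
\item For each $k\in\N$ there is a tree-cut decomposition of $G$ into its
$k$-edge-blocks whose fundamental cuts are exactly the bonds in $N(G)$ with
fewer than $k$ edges.
\end{enumerate}
\end{mainresult}

Our set $N(G)$ is easy to describe. For $n\ge1$, let $G_n$ be the graph on
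$V(G)$ formed by placing a clique on the endvertices of each bond of size~$n$.
Among the minimum cuts between two given points, of size $k$ say, keep those
whose sides are joined by the fewest edges of~$G_1$, among these those with the
fewest edges of~$G_2$, and so on up to~$G_k$. Then $N(G)$ consists of the cuts
kept for some pair of points. It is nested because, when two bonds cross, the
clique on either of them meets all four corners, and this makes the usual
submodular inequality for cuts strict.

Theorem~\ref{thm:main} can also be derived from work of Dicks and
Dunwoody~\cite[II~2.20]{DD}, as explained in~\cite{EKT}. The later combinatorial
proofs break ties by the \emph{crossing number} of a cut, the number of cuts in
a suitable family that cross it; compare Dunwoody and Kr\"on~\cite{DK,Kroen}.
Dunwoody~\cite[Theorem~2.10]{D16} does this within an induction on the size of
the cuts. The proof in~\cite{EKT} verifies the three hypotheses of an abstract
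theorem on crossing numbers from~\cite{Splinters}. Closest to our proof are the
one-step constructions of Diekert and Wei\ss~\cite[Section~3]{DW} and, for
vertex-separations, of Carmesin and Kurkofka~\cite{CK}. These minimise crossing
numbers as well, and they assume that the graph is locally finite and that the
relevant cuts or separators have bounded size.

From these works we take the plan of keeping, for each pair, all minimisers of
one parameter, and the standard device of comparing two crossing cuts with two
opposite corners. Ordering cuts lexicographically by a sequence of auxiliary
counts is an idea of Bergman~\cite{Bergman}, who used it for groups acting on
locally finite graphs. Our contribution is the choice of the graphs~$G_n$, which
replaces crossing numbers by ordinary cut sizes. As a result we need no lemmas
on how a third cut can cross the corners of two others, no recursive
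construction, and no separate argument for cuts of different sizes. Nor do we
have to show that any corner is a bond or a minimum cut.

For completeness we also give a short proof of the second theorem
of~\cite{EKT}, which leads from Theorem~\ref{thm:main} back to the result of
Dicks and Dunwoody. There $M$ is assumed to be nested, but this is not needed.

\begin{mainresult}\label{thm:generate}
The following are equivalent for any set $M$ of bonds of a connected graph~$G$:
\begin{enumerate}
\item any two disjoint edge-blocks of $G$ are efficiently distinguished by a
bond in~$M$;
\item every finite cut $F$ of $G$ is generated by the bonds in $M$ of size at
most~$\abs F$.
\end{enumerate}
\end{mainresult}

Section~\ref{sec:tools} contains two standard facts and the definition of our
weights. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} with
property~(i). Property~(ii) is added in Section~\ref{sec:tree}, and
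Theorem~\ref{thm:generate} is proved in Section~\ref{sec:generate}. All proofs
are self-contained.

\section{Tools and terminology}\label{sec:tools}

\noindent Undefined terms are as in~\cite{Diestel}. From now on $G=(V,E)$ is a
connected graph of any cardinality, not necessarily locally finite. For
$F\subseteq E$ we write $V(F)$ for the set of endvertices of the edges in~$F$.
For $A\subseteq V$ we put $\co A:=V\setminus A$ and $\delta A:=E(A,\co A)$.

\subsection{Cuts and bonds}

As $G$ is connected, every cut determines its two sides. Two cuts $\delta A$ and
$\delta B$ cross if and only if their four \emph{corners} $A\cap B$,
$A\setminus B$, $B\setminus A$ and $\co{(A\cup B)}$ are non-empty.

Let $\cB$ be the set of all $A\subseteq V$ for which $\delta A$ is finite. It is
closed under complements, finite unions and finite intersections. For
$A,B\in\cB$, every point lives in exactly one of $A$ and~$\co A$, and in exactly
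one of the four corners. We say that $A\in\cB$ \emph{separates} two points if
exactly one of them lives in~$A$.

Our first lemma and its proof are essentially due to Thomassen and
Woess~\cite[Proposition~4.1]{TW}.

\begin{lemma}\label{lem:few}
Let $S\subseteq V$ be finite and $n\ge1$. Only finitely many bonds of size $n$
have a vertex of $S$ on each side.
\end{lemma}

\begin{proof}
We use induction on~$n$, for all connected graphs at once. Fix a finite
connected subgraph containing~$S$. Every bond in question contains one of its
edges, so it suffices to show that only finitely many of them contain a given
edge~$e$. This is clear for $n=1$. If $n>1$ and $F\ni e$ is such a bond, then
$G-e$ is connected and $F\setminus\{e\}$ is a bond of $G-e$ with the same sides.
By induction there are only finitely many of these.
\end{proof}

Suppose that two points $x,y$ are separated by some finite edge set. We then
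write $\lambda(x,y)$ for the least size of such a set, and call the separating
sets of this size the \emph{minimum $x$--$y$ cuts}. Each of them, $F$ say, is a
bond. Indeed, by minimality every edge of $F$ joins the two components of $G-F$
in which $x$ and $y$ live, and as $G$ is connected there is no third component.
If no finite edge set separates $x$ and~$y$, we put $\lambda(x,y):=\infty$.

\begin{lemma}\label{lem:points}
Let $\beta\ni x$ and $\beta'\ni y$ be disjoint edge-blocks. Then $\lambda(x,y)$
is finite, and the edge sets that efficiently distinguish $\beta$ and $\beta'$
are the minimum $x$--$y$ cuts.
\end{lemma}

\begin{proof}
Let $\beta$ be a $k$-edge-block. Since $y\notin\beta$ we have $\lambda(x,y)<k$,
so a minimum $x$--$y$ cut separates no two points of~$\beta$. The same holds
for~$\beta'$, so the cut distinguishes $\beta$ and~$\beta'$. Conversely, every
edge set that distinguishes them separates $x$ and~$y$.
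\end{proof}

\subsection{Key tool}

Put $G_0:=G$. For $n\ge1$, let $G_n$ be the graph on $V$ in which two distinct
vertices are adjacent if both lie in $V(F)$ for some bond $F$ of $G$ of
size~$n$. For $A\in\cB$, let $d_n(A)$ be the number of edges of $G_n$ between
$A$ and~$\co A$. For $k\in\N$ we define the \emph{weight}
\[
    w_k(A):=\bigl(d_0(A),d_1(A),\dots,d_k(A)\bigr).
\]
Note that $d_0(A)=\abs{\delta A}$ and $w_k(A)=w_k(\co A)$. We add weights
coordinatewise and compare them lexicographically. This order is a well-ordering
of~$\N^{k+1}$ in which inequalities may be added. The words `cut' and `bond' and
the symbol $\delta$ will always refer to $G$ itself.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent We need two properties of the weights. The first is that their entries
are finite.

\begin{lemma}\label{lem:finite}
The number $d_n(A)$ is finite for all $A\in\cB$ and $n\in\N$.
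\end{lemma}

\begin{proof}
We may assume that $n\ge1$. By Lemma~\ref{lem:few}, all but finitely many bonds
$F$ of size $n$ have a side $D$ that avoids the finite set $V(\delta A)$. For
such a bond, $G[D]$ and the edges of $F$ together form a connected subgraph with
no edge in~$\delta A$, so $V(F)\subseteq A$ or $V(F)\subseteq\co A$. Hence only
finitely many of the finite cliques that make up $G_n$ meet both $A$
and~$\co A$.
\end{proof}

The second is that they are strictly submodular on crossing bonds.

\begin{lemma}\label{lem:strict}
If $\delta A$ and $\delta B$ are crossing finite bonds and $k=\abs{\delta A}$,
then
\[
    w_k(A\cap B)+w_k(A\cup B)<w_k(A)+w_k(B).
\]
\end{lemma}

\begin{proof}
Let $m_n$ be the number of edges of $G_n$ between $A\setminus B$ and
$B\setminus A$. Counting the contribution of each edge gives the familiar
identity
\[
    d_n(A\cap B)+d_n(A\cup B)=d_n(A)+d_n(B)-2m_n .
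\]
So it suffices to show that $m_k>0$. Each of the connected graphs $G[B]$ and
$G[\co B]$ meets both $A$ and~$\co A$, and hence contains an edge of~$\delta A$.
Thus $V(\delta A)$, which is a clique in~$G_k$, meets both $B\setminus A$ and
$A\setminus B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} with property~\textup{(i)}]
Let $x,y$ be points for which $\ell:=\lambda(x,y)$ is finite. Call $A$
\emph{optimal} for $\{x,y\}$ if it minimises $w_\ell$ among the sets in $\cB$
that separate $x$ and~$y$. By Lemma~\ref{lem:finite} such a set $A$ exists.
Since $d_0$ is minimised first, $\delta A$ is a minimum $x$--$y$ cut, and in
particular a bond. Put
\[
    N(G):=\{\,\delta A\mid A\text{ is optimal for some pair of points}\,\}.
\]
This definition uses only the structure of $G$ and involves no choices, so (i)
holds. By Lemma~\ref{lem:points}, any two disjoint edge-blocks are efficiently
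distinguished by a bond in~$N(G)$.

It remains to show that $N(G)$ is nested. Suppose that $A$ is optimal for
$\{x,y\}$, that $B$ is optimal for $\{u,v\}$, and that $\delta A$ and $\delta B$
cross. Let $k:=\min\{\abs{\delta A},\abs{\delta B}\}$ and $w:=w_k$. A
lexicographic minimum remains a minimum when final coordinates are dropped, so
each of $A$ and $B$ minimises $w$ among the sets in $\cB$ that separate its
pair. By symmetry we may assume that $w(A)\le w(B)$. In particular
$\abs{\delta A}=k$.

There are points $p\in\{u,v\}$ and $q\in\{u,v,x,y\}$ that are separated by both
$A$ and~$B$. Indeed, if $A$ separates $u$ and~$v$, take these two. If not, then
$A$ separates some $q\in\{x,y\}$ from both $u$ and~$v$, and $B$ separates $q$
from one of them, which we take as~$p$. Replacing $A$ or $B$ by its complement
if necessary, we may assume that $p$ lives in $A\cap B$ and $q$ lives in
$\co{(A\cup B)}$.

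The point of $\{u,v\}$ other than $p$ does not live in~$B$. So $A\cap B$
separates $u$ and~$v$, and
\[
    w(A\cap B)\ge w(B).
\]
The point $q$ belongs to one of our two pairs, and the other point of that pair
lives in $A$ or in~$B$. So $A\cup B$ separates that pair, and
\[
    w(A\cup B)\ge\min\{w(A),w(B)\}=w(A).
\]
The sum of these two inequalities contradicts Lemma~\ref{lem:strict}.
\end{proof}

\section{From nested bonds to tree-cut decompositions}\label{sec:tree}

\noindent A \emph{tree-cut decomposition}~\cite{Wollan} of $G$ consists of a
tree $T$ and disjoint, possibly empty \emph{parts} $X_t\subseteq V$, one for
each node~$t$, whose union is~$V$. Deleting an edge of $T$ leaves two subtrees,
and the unions of their parts are two complementary subsets of~$V$. As
in~\cite{EKT}, both are required to be non-empty. The cut between them is the
\emph{fundamental cut} of that edge. The decomposition is one \emph{into the
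$k$-edge-blocks} if its non-empty parts are the non-empty sets $\beta\cap V$,
where $\beta$ is a $k$-edge-block. We obtain such a decomposition from the usual
tree of a laminar family.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Let $N_k$ be the set of bonds in $N(G)$ with fewer than $k$ edges, and fix a
vertex~$r$. As the nodes of $T$ we take the set $V$ and, for each bond in~$N_k$,
its side not containing~$r$. Since $N_k$ is nested and no two of these sides
cover~$V$, any two nodes are disjoint or comparable under inclusion. By
Lemma~\ref{lem:few} with $S=\{r,v\}$, the nodes that contain a given vertex $v$
therefore form a finite chain.

Join every node $A\ne V$ to the least node that properly contains it. This makes
$T$ a tree with root~$V$, in which the path from a node $A$ to the root consists
of the nodes containing~$A$. Put each vertex $v$ into the part of the least node
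that contains~$v$. Then every node $A$ is the union of the parts $X_B$ with
$B\subseteq A$. So the edge from $A\neq V$ to its parent splits $V$ into the
non-empty sets $A$ and~$\co A$, and the fundamental cuts are exactly the bonds
in~$N_k$.

Two vertices $u,v$ lie in the same part if and only if no bond in $N_k$
separates them. Since $N(G)$ contains a minimum $u$--$v$ cut whenever
$\lambda(u,v)$ is finite, this happens if and only if $\lambda(u,v)\ge k$, that
is, if and only if $u$ and $v$ lie in the same $k$-edge-block.
\end{proof}

\section{Generating all finite cuts}\label{sec:generate}

\noindent A set of bonds \emph{generates} a cut if one side of the cut, and
hence also the other, can be obtained from sides of these bonds by finitely many
unions and intersections. This is the description by suprema and infima
in~\cite[Section~5]{EKT}. For finite graphs, the argument below appears
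in~\cite[Section~2]{D13}. To extend it to infinite graphs we use a form of the
known compactness of the topology defined by the finite cuts;
compare~\cite{KroenEnds}.

\begin{lemma}\label{lem:compact}
If every point lives in some member of $\cC\subseteq\cB$, then finitely many
members of $\cC$ cover~$V$.
\end{lemma}

\begin{proof}
Take a rooted spanning tree of~$G$, and let $U_t$ consist of the vertex $t$ and
its descendants. Call $t$ \emph{bad} if $U_t$ is not covered by finitely many
members of~$\cC$, and suppose that the root is bad.

Every bad vertex $t$ has a bad child. Indeed, pick $C\in\cC$ containing~$t$. For
all but finitely many children $s$ of~$t$, the subtree on $U_s\cup\{t\}$ has no
edge in~$\delta C$, and so $U_s\subseteq C$. One of the remaining children must
be bad.

Hence the tree contains a ray $t_0t_1\dots$ of bad vertices that starts at the
root. The end of $G$ containing this ray lives in some $C\in\cC$. For large~$i$
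we have $t_i\in C$, and the connected set $U_{t_i}$ avoids the finite set
$V(\delta C)$. Then $U_{t_i}\subseteq C$, although $t_i$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generate}]
Two points $x,y$ with $\lambda(x,y)=k<\infty$ lie in disjoint
$(k+1)$-edge-blocks. So by Lemma~\ref{lem:points}, assertion (i) says that $M$
contains a minimum $x$--$y$ cut whenever $\lambda(x,y)$ is finite.

(ii)$\to$(i) If two sets in $\cB$ do not separate $x$ and~$y$, then neither does
their union or their intersection. A minimum $x$--$y$ cut is generated by bonds
in $M$ of size at most $\lambda(x,y)$, so one of these separates $x$ and~$y$.

(i)$\to$(ii) Let $\delta X$ be a finite cut. For all points $x$ living in $X$
and $y$ living in~$\co X$, some bond in $M$ of size at most $\abs{\delta X}$ has
a side $A_{xy}$ in which $x$ lives and $y$ does not. For fixed~$x$, apply
Lemma~\ref{lem:compact} to $X$ and the complements of the sets~$A_{xy}$. This
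yields an intersection $A_x$ of finitely many sets $A_{xy}$ with
$A_x\subseteq X$, and $x$ lives in~$A_x$. Applying the lemma once more, to
$\co X$ and the sets~$A_x$, shows that $X$ is a union of finitely many of
the~$A_x$.
\end{proof}

\end{document}
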